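\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title{A Short Proof of Flow Regularity\\ for Diffusions with Rough Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Rezakhanlou says that a diffusion with drift in $L^q_tL^r_x$, where $d/r+2/q<1$, has a weakly differentiable flow. It also bounds every moment of the Jacobian matrix and of its inverse, explicitly and uniformly in the starting point. We derive these bounds from one elementary estimate for a linear parabolic system, proved by completing a square and integrating against the heat kernel. The bounds then give the flow itself, as a strong solution. The endpoints $r=\infty$ and $q=\infty$ are included. We also show that the condition $r\ge2$, which is automatic for $d\ge2$ and is used tacitly in the original proof, cannot be dropped for $d=1$.
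\end{abstract}

\section{Introduction}

A particle carried by a fluid with velocity field $u$ moves according to $\dot X=u(X,t)$. When $u$ is not Lipschitz, the theory of DiPerna and Lions [DL] can still supply a flow, but it asks for a weak derivative of $u$. For a viscous fluid the natural equation of motion is the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX=u(X,t)\,dt+\sigma\,dB,\qquad X(a,0)=a,
\end{equation}
with $B$ a standard Brownian motion in $\bR^d$. Here integrability of $u$ is enough to make $X$ weakly differentiable in $a$. Rezakhanlou [R] proved a quantitative form of this fact and applied it to Hamiltonian systems and to the Navier--Stokes equation. Our aim is a short proof of his theorem.

Fix $T<\infty$, and let $L^{r,q}$ consist of the Borel functions on $\bR^d\times[0,T]$ for which
\[
\|f\|_{r,q}=\Big\|\,t\mapsto\|f(\cdot,t)\|_{L^r(\bR^d)}\Big\|_{L^q(0,T)}
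\]
is finite. By a \emph{flow} of \eqref{sde} we mean a random field $X(a,t)$, continuous in $(a,t)$, such that $X(a,\cdot)$ is a strong solution of \eqref{sde} for each $a$. For a matrix $A$, we write $|A|$ for the operator norm and $A^*$ for the transpose.

\begin{theorem}\label{main}
Let $\sigma>0$, let $q\in(2,\infty]$ and $r\in(d,\infty]$ with $r\ge2$, and suppose that
\begin{equation}\label{delta}
\delta:=\frac12-\frac d{2r}-\frac1q>0.
\end{equation}
For every $u\in L^{r,q}$, equation \eqref{sde} has a flow $X$. For each $t\in[0,T]$, almost surely, $X(\cdot,t)$ lies in $W^{1,p}_{loc}$ for all $p<\infty$ and $\det D_aX(\cdot,t)>0$ almost everywhere. For all $p\ge1$ and $t\in[0,T]$,
\begin{equation}\label{bound}
\sup_a\bE\Big[|D_aX(a,t)|^p+\big|(D_aX(a,t))^{-1}\big|^p\Big]
\le C_0^p\exp\Big(C_1\big(p\,\sigma^{-1-\frac dr}\|u\|_{r,q}\big)^{\frac1\delta}\,t\Big),
\end{equation}
where $C_0$ and $C_1$ depend only on $d$, $r$ and $q$.
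\end{theorem}

A weak derivative is defined only up to null sets, so \eqref{bound} refers to a suitable jointly measurable version of $D_aX$. By Fubini's theorem, this version is almost surely also the weak spatial derivative of $X$ on $\bR^d\times[0,T]$, and is locally in every $L^p$, $p<\infty$, there.

Theorem~\ref{main} is Theorem~1.1 of [R], with the same dependence on $p$, $\sigma$, $\|u\|_{r,q}$ and $t$. The condition $r\ge2$ is not written in that statement, but it is used in the proof, where [R, Lemma~2.1] applies H\"older's inequality with exponent $r/2$. It excludes only the case $d=1$, $1<r<2$, and in that case the statement is false.

\begin{proposition}\label{false}
Let $d=1$ and $1<r<2$, and let $q$ satisfy \eqref{delta}. There are no constants $C_0,C_1$ for which \eqref{bound} holds for all smooth compactly supported drifts.
\end{proposition}

The earlier work closest to ours is the following.

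\medskip\noindent
{\bf 1.} Strong existence and uniqueness for \eqref{sde} are due to Zvonkin [Z] and Veretennikov [V] for bounded drifts, and to Krylov and R\"ockner [KR] under \eqref{delta}. Sobolev regularity of the flow was obtained through Zvonkin's change of variables by Fedrizzi and Flandoli [FF]; see also [XXZZ]. This route depends on maximal regularity for parabolic equations in $L^{r,q}$.

\medskip\noindent
{\bf 2.} For bounded drifts, Mohammed, Nilssen and Proske [MNP] expand $D_aX$ in time-ordered integrals and bound each term by the method of Davie [D]. The proof in [R] extends this to $L^{r,q}$, by splitting the integrals into blocks and treating the singular blocks with a cell decomposition and Fourier analysis. Anzeletti, L\^e and Ling [ALL] obtain a Davie-type estimate more quickly from the John--Nirenberg inequality and a multiplier theorem.

\medskip\noindent
{\bf 3.} Beck, Flandoli, Gubinelli and Maurelli [BFGM] observed that moments of first derivatives, for the stochastic transport equation, satisfy a closed parabolic system. They estimate it by the energy method, integrating by parts to remove the derivative from the drift. Luo and Zhao [LZ] recently used the same system for tensor moments of the Jacobian. They construct the flow by compactness on Wiener space, following [RZ] and [KM]. These works reach critical drifts, which we do not. The energy inequalities in [BFGM] and [LZ] have fixed polynomial weights, and so control spatial averages of the moments.

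\medskip
We take the moment system and the integration by parts from [BFGM]. Our observation is that, with the heat kernel as the weight, the energy inequality closes directly in the supremum norm. This gives the uniformity in $a$ and the exponent $p^{1/\delta}$ at once. Such weights are familiar from monotonicity formulas [St], and the computation resembles the usual a priori estimate for backward SDEs. The iteration over short time intervals is in the spirit of Khasminskii's lemma.

Because the bound is uniform in $a$, the classical Alekseev--Gr\"obner formula (see [HHJM]) then shows that the flows of mollified drifts converge. A related comparison of a solution with a flow appears in Shaposhnikov's uniqueness proof [Sh]. The bound on the inverse matrix passes to the limit by polyconvexity, as in Ball [B].

None of the results in items 1--3 is assumed. We need no expansion of the Jacobian, no singular integrals or maximal regularity, no Zvonkin transform and no Malliavin calculus. Apart from textbook stochastic calculus [KS] and the solvability of equations with smooth coefficients, the only result we quote is the weak continuity of determinants.

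The remaining sections are arranged as follows.
\begin{itemize}
\item Section~2 derives Theorem~\ref{main} from an estimate for parabolic systems (Theorem~\ref{sys}).
\item Section~3 proves that estimate.
\item Section~4 proves Proposition~\ref{false}. It is not needed for Theorem~\ref{main}.
\end{itemize}

\section{Proof of Theorem 1.1}

We may take $\sigma=1$. Indeed, $\sigma^{-1}X(\sigma a,t)$ solves \eqref{sde} with unit noise and drift $\sigma^{-1}u(\sigma x,t)$. This drift has norm $\sigma^{-1-d/r}\|u\|_{r,q}$, and the Jacobian matrix is $(D_aX)(\sigma a,t)$.

We call a coefficient on $\bR^d\times[0,T]$ \emph{regular} if it is smooth and compactly supported. For a regular drift $v$, let $X_{s,t}(x)$ be the solution at time $t$ of $dX=v(X,t)\,dt+dB$ started from $x$ at time $s$, and put $J_{s,t}(x)=D_xX_{s,t}(x)$. We write $\partial_j$ for $\partial/\partial x^j$, and $g(x,t)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$.

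The proof uses the following theorem and three standard lemmas. The constants $C_2$ and $C_3$ depend only on $d$, $r$ and $q$. In particular, they do not depend on the space $H$ below.

\begin{theorem}\label{sys}
Let $H$ be a finite-dimensional Euclidean space, $v$ a regular drift, and $n\ge1$. Let $G_1,\dots,G_d$ be regular functions whose values are linear operators on $H$, with $|G_j|\le n|v|$ pointwise. Let $t\le T$, and suppose that $V:\bR^d\times[0,t]\to H$ is smooth, is bounded together with its derivatives, and solves
\begin{equation}\label{pde}
\partial_sV+\tfrac12\Delta V+\sum_jv^j\partial_jV+\sum_j(\partial_jG_j)V=0 .
\end{equation}
Then, for $0\le s\le t$,
\[
\|V(\cdot,s)\|_\infty\le2\exp\Big(C_2\big(n\|v\|_{r,q}\big)^{\frac1\delta}(t-s)\Big)\,\|V(\cdot,t)\|_\infty .
\]
\end{theorem}

\begin{lemma}\label{heat}
For $f\in L^{r,q}$, $x\in\bR^d$ and $0\le s\le s+h\le T$,
\begin{align*}
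\int_0^h\!\!\int|f(x+y,s+\tau)|\,|\nabla g(y,\tau)|\,dy\,d\tau&\le C_3\|f\|_{r,q}\,h^\delta,\\
\int_0^h\!\!\int|f(x+y,s+\tau)|^2\,g(y,\tau)\,dy\,d\tau&\le\big(C_3\|f\|_{r,q}\,h^\delta\big)^2 .
\end{align*}
\end{lemma}

\begin{lemma}\label{compare}
Let $B$ be a Brownian motion for a filtration $(\cF_t)$, and let $Y_t=a+\int_0^tb_s\,ds+B_t$, where $b$ is progressively measurable with integrable paths. For every regular drift $v$,
\[
\bE|Y_t-X_{0,t}(a)|\le\Big(\sup_{x,\ s\le t}\bE|J_{s,t}(x)|\Big)\ \bE\int_0^t|b_s-v(Y_s,s)|\,ds .
\]
\end{lemma}

\begin{lemma}\label{det}
Let $U\subset\bR^d$ be a ball and $d<m<\infty$. If $f_k\to f$ weakly in $W^{1,m}(U;\bR^d)$, then $\det Df_k\to\det Df$ weakly in $L^{m/d}(U)$.
\end{lemma}

Lemma~\ref{det} is the weak continuity of determinants [E, \S8.2.4]. Lemmas~\ref{heat} and~\ref{compare} are proved at the end of this section. The argument has three steps: we bound the moments for regular drifts, use the first moment to construct the flow of $u$, and pass the bounds to the limit.

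\bigskip\noindent
{\bf Proof of Theorem~\ref{main}. Step 1.} Put $N=\|u\|_{r,q}$. We claim that for every regular drift $v$ with $\|v\|_{r,q}\le N$, and all $x$, $s\le t$ and $p\ge1$,
\begin{equation}\label{smooth}
\bE|J_{s,t}(x)^{\pm1}|^p\le K(p,t):=2d^{2p}\exp\Big(C_2(2pN)^{\frac1\delta}\,t\Big).
\end{equation}

Let $R_\tau$ be either $J_{s,\tau}(x)^*$ or $J_{s,\tau}(x)^{-1}$. From $\dot J=(Dv)J$ and $Dv=\sum_j\partial_j(ve_j^*)$ we get
\[
\dot R_\tau=R_\tau\sum_j(\partial_jA_j)(X_{s,\tau}(x),\tau),\qquad R_s=I,
\]
with $A_j=e_jv^*$ in the first case and $A_j=-ve_j^*$ in the second. In both cases $|A_j|=|v|$. Choose an even integer $n\in[p,2p]$. On $H=(\bR^d)^{\otimes n}$ define
\[
G_j=A_j\otimes I\otimes\dots\otimes I+\dots+I\otimes\dots\otimes I\otimes A_j .
\]
Then $|G_j|\le n|v|$, and by the product rule
\[
\frac d{d\tau}R_\tau^{\otimes n}=R_\tau^{\otimes n}\sum_j(\partial_jG_j)(X_{s,\tau}(x),\tau).
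\]

Let $V$ solve \eqref{pde} with the constant terminal value $V(\cdot,t)=e_l^{\otimes n}$. This is a backward heat equation with regular lower order coefficients, so it has a smooth solution that is bounded together with its derivatives. By It\^o's formula, $R_\tau^{\otimes n}V(X_{s,\tau}(x),\tau)$ is a bounded martingale. Hence $V(x,s)=\bE(R_te_l)^{\otimes n}$. Theorem~\ref{sys} now bounds the $n$-th moment of each entry of $R_t$:
\[
\bE\big[(R_t)_{il}^{\,n}\big]=\big\langle e_i^{\otimes n},V(x,s)\big\rangle\le2\exp\Big(C_2(2pN)^{\frac1\delta}\,t\Big).
\]
As $n$ is even and $n\ge p$, the right side, which exceeds $1$, also bounds $\bE|(R_t)_{il}|^p$. Since $|R_t|\le\sum_{i,l}|(R_t)_{il}|$, Minkowski's inequality gives \eqref{smooth}.

\medskip
{\bf Step 2.} We construct the flow. Extend $u$ by zero outside $[0,T]$, cut it off at $|x|=k$, and mollify in space and time. This gives regular drifts $u_k$ with $\|u_k\|_{r,q}\le N$ and $u_k\to u$ in $L^2_{loc}$. Write $X^k(a,t)$ for their flows from time $0$. For each $a$,
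\begin{equation}\label{eps}
\varepsilon_k(a):=\int_0^T\!\!\int|u-u_k|^2(a+y,s)\,g(y,s)\,dy\,ds\longrightarrow0 .
\end{equation}
Indeed, $g$ is bounded on $\{s\ge1/\ell,\ |y|\le\ell\}$, so the integral over this set tends to $0$. By the H\"older estimate in the proof of Lemma~\ref{heat}, the rest tends to $0$ as $\ell\to\infty$, uniformly in $k$. The same lemma bounds $\varepsilon_k(a)$ uniformly in $k$ and $a$.

We next recall the usual weak solution. Let $W$ be a Brownian motion under a measure $\bQ$, and put $Y=a+W$. Given $\lambda>0$, choose $h>0$ with $\lambda(C_3Nh^\delta)^2\le\frac12$. On a time interval of length at most $h$, order the times in the $j$-th term of the series for $\exp(\lambda\int|u(Y_s,s)|^2ds)$. By Lemma~\ref{heat} and the Markov property, its conditional expectation given the past is at most $2^{-j}$. Summing, and then iterating over such intervals, gives Khasminskii's bound
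\[
\bE_\bQ\exp\Big(\lambda\int_0^T|u(Y_s,s)|^2ds\Big)\le2^{1+T/h}.
\]
By Novikov's criterion,
\[
M_\theta=\exp\Big(\theta\int_0^Tu(Y_s,s)\cdot dW_s-\frac{\theta^2}2\int_0^T|u(Y_s,s)|^2ds\Big)
\]
has mean one for every $\theta$. Since $M_1^2=M_4^{1/2}\exp(3\int_0^T|u(Y_s,s)|^2ds)$, we also have $\bE_\bQ M_1^2\le c^2$, with $c$ independent of $a$. By Girsanov's theorem,
\[
B^a_t=Y_t-a-\int_0^tu(Y_s,s)\,ds
\]
is a Brownian motion for the filtration of $W$ under $\bP^a=M_1\bQ$.

Drive $X^k$ by $B^a$. Lemma~\ref{compare}, \eqref{smooth} and the Cauchy--Schwarz inequality give
\begin{equation}\label{conv}
\bE^a|Y_t-X^k(a,t)|\le K(1,T)\,\bE_\bQ\Big[M_1\!\int_0^T\!|u-u_k|(Y_s,s)\,ds\Big]\le cK(1,T)\sqrt{T\varepsilon_k(a)} .
\end{equation}
Now $X^k(a,t)$ is a measurable function of the driving path on $[0,t]$. By \eqref{eps} and \eqref{conv}, these functions are Cauchy in $L^1$ of Wiener measure, and their limit, evaluated at $B^a$, is $Y_t$. Let $X(a,t)$ be the same limit evaluated at the given Brownian motion $B$, and from now on drive $X^k$ by $B$ as well. Then $X(a,\cdot)$ is adapted to $B$, and $(X(a,\cdot),B)$ has the finite-dimensional distributions of $(Y,B^a)$ under $\bP^a$. For every $p\ge1$,
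\begin{align*}
\bE|X(a,t)-X(a,s)|^p&=\bE_\bQ\big[M_1|W_t-W_s|^p\big]\le c_p|t-s|^{p/2},\\
\bE|X(a,t)-X(b,t)|^p&\le\liminf_k\bE|X^k(a,t)-X^k(b,t)|^p\le K(p,T)|a-b|^p .
\end{align*}
The last inequality is \eqref{smooth} integrated along the segment from $a$ to $b$. By Kolmogorov's criterion, $X$ has a modification that is continuous in $(a,t)$. For this modification $(X(a,\cdot),B)$ and $(Y,B^a)$ have the same law on path space, so $X(a,\cdot)$ solves \eqref{sde}. Thus $X$ is a flow.

\medskip
{\bf Step 3.} We pass \eqref{smooth} to the limit. Matrix inversion does not commute with weak limits, so we use the determinant. Fix $t$ and $p\ge1$, let $m=2dp$, and set
\[
\Phi(A)=|A|^m+(\det A)^{-m}\ \text{ if }\det A>0,\qquad\Phi(A)=\infty\ \text{ otherwise}.
\]
Suppose that $\det A>0$, and let $\mu=\max(|A|,1/\det A)$. In terms of singular values one sees that $\mu\ge1$, that $|A^{-1}|\le|A|^{d-1}/\det A\le\mu^d$, and that $1/\det A\le|A^{-1}|^d$. Therefore
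\begin{equation}\label{phi}
\tfrac12\big(|A|^p+|A^{-1}|^p\big)\le\Phi(A)\le|A|^m+|A^{-1}|^{dm}.
\end{equation}
As $\det D_aX^k>0$, Step~1 gives $\bE\,\Phi(D_aX^k(a,t))\le2K(dm,t)$.

Let $U$ be a ball. Integrating \eqref{conv} over $a\in U$, we find a subsequence along which $X^k(\cdot,t)\to X(\cdot,t)$ in $L^1(U)$ almost surely. Along this subsequence put
\[
L=\liminf_k\int_U\Phi(D_aX^k(a,t))\,da .
\]
By Fatou's lemma, $\bE L\le2K(dm,t)|U|$. Fix an outcome for which the convergence holds and $L<\infty$, and pass to a further subsequence that attains $L$. By Poincar\'e's inequality, $X^k(\cdot,t)$ is then bounded in $W^{1,m}(U)$. So $X(\cdot,t)$ belongs to this space and is the weak limit. By Lemma~\ref{det}, the Jacobian determinants converge weakly too. Since $\Phi(A)$ is a nonnegative, convex and lower semicontinuous function of the pair $(A,\det A)$, it follows that $\int_U\Phi(D_aX(a,t))\,da\le L$. Hence
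\[
\int_U\bE\,\Phi(D_aX(a,t))\,da\le2K(dm,t)\,|U| .
\]
Here we take $D_aX$ to be the limit of difference quotients, which is jointly measurable.

The ball $U$ was arbitrary. So almost surely $\det D_aX(\cdot,t)>0$ almost everywhere, and by \eqref{phi} and Lebesgue's differentiation theorem,
\[
\bE\Big[|D_aX(a,t)|^p+\big|(D_aX(a,t))^{-1}\big|^p\Big]\le4K(2d^2p,t)\qquad\text{for almost every }a .
\]
At the points $(a,t)$ where this fails for some rational $p$, redefine $D_aX(a,t)$ to be $I$. By Fatou's lemma the inequality then holds for all $a$, $t$ and $p$. It gives \eqref{bound} with $C_0=8d^{4d^2}$ and $C_1=(4d^2)^{1/\delta}C_2$.
\qed

\bigskip\noindent
{\bf Remark 2.1} The construction also gives uniqueness and the usual identities for a flow. Any solution $Y'$ from $a$ with $\int_0^T|u(Y'_s,s)|^2ds<\infty$ almost surely has, jointly with its driving motion, the law of $(Y,B^a)$ [KS, Proposition~5.3.10]. By \eqref{conv} it therefore equals $X(a,\cdot)$.

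Next, the bound on spatial increments in Step~2 is uniform in $k$, so $X^k(\cdot,t)$ converges locally uniformly in probability. The same argument applies from any initial time $s$. It also applies to the inverse of $X^k_{s,t}$, which is generated by the drift $-u_k(\cdot,t-\cdot)$ and the Brownian motion $B_{t-\cdot}-B_t$. In the limit we find that, for fixed $s\le\tau\le t$, almost surely $X_{s,t}$ is a homeomorphism and $X_{s,t}=X_{\tau,t}\circ X_{s,\tau}$.
\qed

\bigskip\noindent
{\bf Proof of Lemma~\ref{heat}.} Let a prime denote the conjugate exponent. By scaling,
\[
\|\nabla g(\cdot,\tau)\|_{L^{r'}}=c_1\tau^{-\frac12-\frac d{2r}},\qquad
\|g(\cdot,\tau)\|_{L^{(r/2)'}}=c_2\tau^{-\frac dr}.
\]
Because $\delta>0$, the first function has norm $c_3h^\delta$ in $L^{q'}(0,h)$, and the second has norm $c_4h^{2\delta}$ in $L^{(q/2)'}(0,h)$. Apply H\"older's inequality in space and then in time.
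\qed

\bigskip\noindent
{\bf Proof of Lemma~\ref{compare}.} Fix a Brownian path, and let $\phi_{s,t}$ be the flow of the ordinary differential equation $\dot z=v(z+B_\tau,\tau)$. Then $X_{s,t}(x)=\phi_{s,t}(x-B_s)+B_t$. The map $\phi_{s,t}(z)$ is $C^1$ in $(s,z)$, with $\partial_s\phi_{s,t}(z)=-D\phi_{s,t}(z)\,v(z+B_s,s)$. Integrating the derivative of the absolutely continuous function $s\mapsto\phi_{s,t}(Y_s-B_s)$ gives the Alekseev--Gr\"obner formula
\[
Y_t-X_{0,t}(a)=\int_0^tJ_{s,t}(Y_s)\big(b_s-v(Y_s,s)\big)\,ds .
\]
The field $J_{s,t}(\cdot)$ depends only on the increments of $B$ after time $s$, so it is independent of $\cF_s$. The variables $Y_s$ and $b_s$ are $\cF_s$-measurable. Take norms, and condition the integrand on $\cF_s$.
\qed

\section{Proof of Theorem 2.1}

We apply the heat operator to $|V|^2$. Every term containing $\nabla V$ is either absorbed by a square or is part of a divergence, and the divergence is moved onto the heat kernel.

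\bigskip\noindent
{\bf Proof of Theorem~\ref{sys}.} Define a vector field $F$ by $F^j=\langle V,G_jV\rangle$, so that $|F|\le\sqrt d\,n|v||V|^2$. By the product rule,
\[
\langle V,(\partial_jG_j)V\rangle=\partial_jF^j-\big\langle(G_j+G_j^*)V,\partial_jV\big\rangle .
\]
Put $w_j=(v^jI-G_j-G_j^*)V$, and note that $|w_j|\le3n|v||V|$. From \eqref{pde},
\begin{align*}
\big(\partial_s+\tfrac12\Delta\big)|V|^2
&=\sum_j\Big(|\partial_jV|^2-2\langle w_j,\partial_jV\rangle\Big)-2\nabla\cdot F\\
&\ge-9dn^2|v|^2|V|^2-2\nabla\cdot F .
\end{align*}

Define $h\in(0,\infty]$ by $\sqrt d\,C_3\,n\|v\|_{r,q}h^\delta=\frac16$, with $h=\infty$ if $v=0$. Let $[s_0,s_1]\subset[0,t]$ have length at most $h$, and let $S<\infty$ be the supremum of $|V|^2$ on $\bR^d\times[s_0,s_1]$. For $(x,s)$ in this strip, write $\rho(y,\tau)=g(y-x,\tau-s)$. Duhamel's formula, one integration by parts and Lemma~\ref{heat} give
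\begin{align*}
|V(x,s)|^2
&\le\|V(\cdot,s_1)\|_\infty^2+\int_s^{s_1}\!\!\int\Big(9dn^2|v|^2|V|^2\rho-2F\cdot\nabla\rho\Big)\,dy\,d\tau\\
&\le\|V(\cdot,s_1)\|_\infty^2+S\int_s^{s_1}\!\!\int\Big(9dn^2|v|^2\rho+2\sqrt d\,n|v||\nabla\rho|\Big)\,dy\,d\tau\\
&\le\|V(\cdot,s_1)\|_\infty^2+\Big(\frac14+\frac13\Big)S .
\end{align*}
Taking the supremum over $(x,s)$, we get $S\le4\|V(\cdot,s_1)\|_\infty^2$. So, going backward in time, $\|V\|_\infty$ at most doubles across an interval of length $h$. Therefore
\[
\|V(\cdot,s)\|_\infty\le2^{1+(t-s)/h}\,\|V(\cdot,t)\|_\infty ,
\]
which proves the theorem with $C_2=(6\sqrt d\,C_3)^{1/\delta}$.
\qed

\section{Proof of Proposition 1.1}

Take $\sigma=t=T=1$. Let $u=u(x)$ be smooth and supported in $[-1,1]$, with $\|u\|_{L^r}\le1$. Then $\|u\|_{r,q}\le1$ and $\|u\|_{L^1}\le2$. Since $r<2$, the norm $\|u\|_{L^2}$ can be arbitrarily large.

Let $\Psi$ be a primitive of $u$; its oscillation is at most $2$. Write $X_s=X(a,s)$. It\^o's formula for $\Psi(X_s)$ gives
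\begin{align*}
\log D_aX(a,1)&=\int_0^1u'(X_s)\,ds\\
&=2\Psi(X_1)-2\Psi(a)-2\int_0^1u(X_s)\,dB_s-2\int_0^1u(X_s)^2ds .
\end{align*}
By Jensen's inequality,
\begin{equation}\label{jensen}
\log\bE\big[(D_aX(a,1))^{-1}\big]\ge2\int_0^1\bE\,u(X(a,s))^2\,ds-4 .
\end{equation}

The drift vanishes outside $[-1,1]$. So on the event $\{\sup_{s\le1}|B_s|\le\frac12\}$, which has some probability $\kappa>0$, a path started in $[-1,1]$ stays in $[-2,2]$ up to time $1$. The generator is $f\mapsto\frac12e^{-2\Psi}(e^{2\Psi}f')'$, so the transition semigroup is symmetric with respect to $e^{2\Psi}dx$. Hence, for $s\le1$,
\begin{align*}
\int_{-2}^2\bE\,u(X(a,s))^2\,e^{2\Psi(a)}da
&=\int u(y)^2\,\bP\big(|X(y,s)|\le2\big)\,e^{2\Psi(y)}dy\\
&\ge\kappa\int u(y)^2e^{2\Psi(y)}dy .
\end{align*}
Together with \eqref{jensen}, this gives
\[
\int_{-2}^2\log\bE\big[(D_aX(a,1))^{-1}\big]\,da\ge2e^{-4}\kappa\,\|u\|_{L^2}^2-16 .
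\]
Thus for $p=1$ the left side of \eqref{bound} is unbounded over these drifts, while the right side is at most $C_0e^{C_1}$.
\qed

\end{document}
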